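# An elementary derivation of robust $T$-optimal designs for polynomial regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette, Melas and Shpilev [*Ann. Statist.* **41** (2013) 1693–1715] used the theory of canonical moments to find Bayesian and standardized maximin $T$-optimal designs for discriminating between polynomials of degree $m-2$ and $m$. We give a short, self-contained proof of their theorem. One application of the Cauchy–Schwarz inequality bounds the $T$-criterion of an arbitrary design, and Lagrange's interpolation formula shows that the proposed designs attain the bound. Both design problems then reduce to maximization over one real variable. In the Bayesian case the prior need only have mean zero and finite variance. In the maximin case an example shows that the symmetry of the parameter set, which is implicit in the original proof, cannot be omitted.

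## 1. Introduction

When two regression models compete, the experiment should be planned so that the data can tell them apart. Atkinson and Fedorov (1975) proposed to fix one model and to maximize its least squares distance from the other. The resulting $T$-optimal designs depend on the parameters of the fixed model. Their connection with uniform approximation was studied by Dette and Titoff (2009), and explicit solutions for polynomials of degree $m-2$ and $m$ were given by Dette, Melas and Shpilev (2012). To reduce the dependence on unknown parameters, Dette, Melas and Shpilev (2013) considered Bayesian and standardized maximin versions of the criterion. Their Theorem 4.1 solves both problems explicitly for these polynomial models.

The only proof of that theorem known to us is the original one. It passes to a linear optimality criterion for a Schur complement and restricts attention to symmetric designs. It then expresses the criterion through canonical moments, and recovers the support points and weights from two theorems in the monograph of Dette and Studden (1997).

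The purpose of this note is to prove the theorem without these tools. The main idea is to attach to an *arbitrary* design $\xi$ on $[-1,1]$ the single number
$$
h=\int \sin^2\{(m-1)\arccos x\}\,\xi(dx),
$$
and to let this number choose a trial polynomial in the least squares problem. The resulting bound is sharp, and it settles both criteria at once. No equivalence theorem or minimax theorem is needed.

Several ingredients have a history. The designs themselves arose in the estimation of the two highest coefficients of a polynomial. For that problem Gaffke (1987) used a connection with Chebyshev approximation of vector-valued functions, and Studden (1989) used canonical moments. Bounding a design criterion by a trial approximation and confirming sharpness by orthogonality goes back to Kiefer and Wolfowitz (1959). For $0<h\le 1/2$, the two polynomials in (3.1) below are multiples of the extremal polynomials in Theorem 3.4 of Dette (1995). The pointwise inequality (3.4) is then equivalent to the constraint they satisfy, which is obtained there through canonical moments. The support points and weights are of Bernstein–Szegő quadrature type [see van Diejen and Emsiz (2019)], and the link between quadrature weights and Lagrange interpolation is classical [see Wang, Huybrechs and Vandewalle (2014)]. None of these results is assumed in our proofs.

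Section 2 defines the criteria and the designs. Section 3 proves the bound and its sharpness, and Section 4 deduces the theorem. Section 5 illustrates the argument for quadratic regression and shows why the maximin statement needs a symmetric parameter set.

## 2. Robust $T$-optimality criteria

Let $m\ge2$ and $a>0$, and let $\Pi_k$ denote the real polynomials of degree at most $k$. A design is a probability measure with finite support on $[-a,a]$. Normalize the leading coefficient of the larger model to $1$, and let $b$ be its coefficient of $x^{m-1}$. The local $T$-criterion and its standardizing factor are
$$
T(\xi,b)=\min_{q\in\Pi_{m-2}}\int\bigl(x^m+bx^{m-1}-q(x)\bigr)^2\,\xi(dx),
$$
$$
\bar R(b,a)=\inf_{q\in\Pi_{m-2}}\ \sup_{|x|\le a}\bigl|x^m+bx^{m-1}-q(x)\bigr|^2 .
$$
It is known that $\bar R(b,a)=\max_\xi T(\xi,b)$ [Dette and Titoff (2009)], so that $T/\bar R$ is an efficiency. This fact only serves to interpret the ratio.

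Given a prior $\bar\pi$, or a nonempty set $\mathcal B\subset\mathbb R$, a design is called *Bayesian* or *standardized maximin* $T$-optimal if it maximizes
$$
V_B(\xi)=\int T(\xi,b)\,\bar\pi(db)
\qquad\text{or}\qquad
V_M(\xi)=\inf_{b\in\mathcal B}\frac{T(\xi,b)}{\bar R(b,a)},
$$
respectively.

Let $U_k(\cos t)=\sin((k+1)t)/\sin t$ be the Chebyshev polynomial of the second kind, with $U_{-1}=0$. The candidate designs $\xi_{m,\beta}$, $0\le\beta\le1$, are defined as follows. The design $\xi_{m,1}$ has mass $1/(2(m-1))$ at $\pm a$ and mass $1/(m-1)$ at each zero of $U_{m-2}(x/a)$. For $\beta<1$, the support of $\xi_{m,\beta}$ consists of the zeros $-a=x_0<\dots<x_m=a$ of
$$
(x^2-a^2)\{U_{m-1}(x/a)+\beta U_{m-3}(x/a)\},
$$
and the weights are
$$
w_0=w_m=\frac{1+\beta}{2[m+\beta(m-2)]},\qquad
w_j=\left[m-1-\frac{(1+\beta)U_{m-2}(x_j/a)}{U_m(x_j/a)+\beta U_{m-2}(x_j/a)}\right]^{-1}
\tag{2.1}
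$$
for $j=1,\dots,m-1$. We verify in Theorem 3.2 that these formulas define a design. By the parity of the $U_k$, it is symmetric about $0$.

## 3. A sharp bound for the $T$-criterion

In this section $a=1$. We write
$$
n=m-1,\qquad \kappa=4^{2-m},\qquad x=\cos t\quad(0\le t\le\pi).
$$
For $h\in[0,1]$ put $p=1-h$ and
$$
C=\cos nt,\qquad P=h\cos t\cos nt-p\sin t\sin nt .
\tag{3.1}
$$
Then $2P=\cos mt+(h-p)\cos(m-2)t$. For $k\ge1$, the function $\cos kt$ equals $2^{k-1}x^k$ plus a polynomial of degree at most $k-2$. Hence $P+bC$ differs from $2^{m-2}(x^m+bx^{m-1})$ by an element of $\Pi_{m-2}$, and for every choice of $h$
$$
T(\xi,b)=\kappa\min_{q\in\Pi_{m-2}}\int(P+bC-q)^2\,d\xi .
\tag{3.2}
$$

**Theorem 3.1.** *For every design $\xi$ there exist $h\in[0,1]$ and $c\in\mathbb R$ such that*
$$
T(\xi,b)\le\kappa\{(1-h)(h+b^2)+cb\}\qquad\text{for all } b\in\mathbb R .
\tag{3.3}
$$

*Proof.* Choose $h=\int\sin^2nt\,d\xi$, so that $\int C^2d\xi=p$. The Cauchy–Schwarz inequality with the unit vector $(\cos t,\sin t)$ gives
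$$
P^2\le h^2\cos^2nt+p^2\sin^2nt .
\tag{3.4}
$$
Therefore $\int P^2d\xi\le h^2p+p^2h=hp$. Taking $q=0$ in (3.2) yields (3.3) with $c=2\int PC\,d\xi$. $\square$

**Theorem 3.2.** *Let $0\le h\le1/2$ and $\beta=1-2h$. Then $\xi_{m,\beta}$ is a design, and*
$$
T(\xi_{m,\beta},b)=\kappa(1-h)(h+b^2)\qquad\text{for all } b\in\mathbb R .
$$

*Proof.* By (3.2) it is enough to show that $\xi_{m,\beta}$ is a design and that, in $L^2(\xi_{m,\beta})$,
$$
P\perp\Pi_{m-1},\qquad C\perp\Pi_{m-2},\qquad \|P\|^2=hp,\qquad\|C\|^2=p .
\tag{3.5}
$$
Indeed, the minimum in (3.2) is then attained at $q=0$, and $P\perp C$.

If $h=0$, the support is given by $t=j\pi/n$, $j=0,\dots,n$, where $P=0$ and $C=(-1)^j$. For $0\le k<n$ we have
$$
\int C\cos kt\,d\xi_{m,1}=\frac1{2n}\operatorname{Re}\sum_{j=0}^{2n-1}\bigl(-e^{ik\pi/n}\bigr)^j=0,
$$
and (3.5) follows. Now let $h>0$, and define real functions $G$ and $F$ by
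$$
G+iF=e^{int}(p\cos t+ih\sin t)=\tfrac12\bigl(e^{imt}+\beta e^{i(m-2)t}\bigr).
\tag{3.6}
$$
Then $G$ and
$$
\omega(x)=-F\sin t=\tfrac12(x^2-1)\{U_{m-1}(x)+\beta U_{m-3}(x)\}
$$
are polynomials in $x$ of degree $m$ and $m+1$, both with leading coefficient $2^{m-2}$.

*The support.* Since $0\le\beta<1$, the function $2F=\sin mt+\beta\sin(m-2)t$ alternates in sign at the $m$ points $t=(k-\frac12)\pi/m$, $k=1,\dots,m$. It also vanishes at $0$ and $\pi$. So $\omega$ has $m+1$ simple zeros $-1=x_0<\dots<x_m=1$, and $F=0$ at each of them. At these points (3.6) reads $Ge^{-int}=p\cos t+ih\sin t$. Thus $G\neq0$ there, and
$$
GC=px,\qquad G\sin nt=-h\sin t,\qquad GP=hp ,
\tag{3.7}
$$
where the third identity follows from the first two and (3.1).

*The weights.* We claim that (2.1) is simply
$$
w_j=G(x_j)/\omega'(x_j),\qquad j=0,\dots,m .
\tag{3.8}
$$
Differentiation of (3.6) gives $dF/dt=nG+P$, and $\omega'(x)=dF/dt+F\cot t$. The term $F\cot t$ vanishes at the interior support points and tends to $dF/dt$ at the two endpoints. By (3.7), therefore,
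$$
\frac{\omega'}{G}=n+\frac{hp}{G^2}\quad\text{at }x_1,\dots,x_{m-1},
\qquad
\frac{\omega'}{G}=2\Bigl(n+\frac{hp}{G^2}\Bigr)\quad\text{at }\pm1 .
$$
At $\pm1$ we have $G^2=p^2$ and $h/p=(1-\beta)/(1+\beta)$, which gives the first formula in (2.1). At an interior support point, (3.7) gives $U_{m-2}=-h/G$. Multiplying (3.6) by $e^{it}$ and taking imaginary parts gives $U_m+\beta U_{m-2}=2G$ there. Since $1+\beta=2p$, the bracket in (2.1) equals $n+hp/G^2$. This proves (3.8) and shows that all weights are positive.

*Orthogonality.* For $g\in\Pi_m$, let $\ell(g)$ be the coefficient of $x^m$ in $g$, divided by $2^{m-2}$. Comparing coefficients of $x^m$ in Lagrange's formula
$$
g(x)=\sum_{j=0}^m\frac{g(x_j)\,\omega(x)}{\omega'(x_j)(x-x_j)}
$$
gives $\sum_j g(x_j)/\omega'(x_j)=\ell(g)$. Together with (3.7) and (3.8), this yields $\sum_jw_j=\ell(G)$ and
$$
\int Pg\,d\xi_{m,\beta}=hp\,\ell(g)\quad(g\in\Pi_m),\qquad
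\int Cg\,d\xi_{m,\beta}=p\,\ell(xg)\quad(g\in\Pi_{m-1}).
$$
Now $\ell$ vanishes on $\Pi_{m-1}$, and $\ell(G)=\ell(P)=\ell(xC)=1$. Hence the weights sum to $1$ and (3.5) holds. $\square$

## 4. Robust $T$-optimal designs for polynomial regression

The following result is Theorem 4.1 of Dette, Melas and Shpilev (2013). The hypothesis on the prior is weakened, and the role of symmetry in the second part is made explicit.

**Theorem 4.1.** (1) *Suppose that $\bar\pi$ has a finite second moment and mean zero (for example, because it is symmetric), and let*
$$
\beta_B=\min\Bigl\{1,\ a^{-2}\int b^2\,\bar\pi(db)\Bigr\}.
$$
*Then $\xi_{m,\beta_B}$ is Bayesian $T$-optimal on $[-a,a]$.*

(2) *For every nonempty set $\mathcal B\subset\mathbb R$, the function*
$$
\Phi(h)=\inf_{b\in\mathcal B}\frac{b^2+a^2h}{a^2\bar R(b,a)}\,(1-h)
$$
*has a unique maximizer $h^*$ in $[0,\frac12]$. Let $\beta_M=1-2h^*$. If $\mathcal B=-\mathcal B$, then $\xi_{m,\beta_M}$ is standardized maximin $T$-optimal on $[-a,a]$. For arbitrary $\mathcal B$, it is optimal among the symmetric designs.*

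*Proof.* The substitution $x=au$ replaces $b$ by $b/a$ and divides $T$ and $\bar R$ by $a^{2m}$. It leaves $\beta_B$ unchanged and multiplies $\Phi$ by a constant. We may therefore take $a=1$ and write $\bar R(b)=\bar R(b,1)$.

(1) Put $\mu=\int b^2\,\bar\pi(db)$. Integration of (3.3) shows that every design satisfies
$$
V_B(\xi)\le\kappa\max_{0\le h\le1}(1-h)(h+\mu).
$$
The maximum is attained at $h=\max\{0,(1-\mu)/2\}=(1-\beta_B)/2$. By Theorem 3.2, equality holds for $\xi_{m,\beta_B}$.

(2) We first check that $h^*$ is well defined. Using $h=\frac12$, for which $P=\frac12\cos mt$, we obtain
$$
\tfrac14\kappa(1+2b^2)=T(\xi_{m,0},b)\le\bar R(b)\le\kappa\bigl(\tfrac12+|b|\bigr)^2\le\kappa(1+2b^2).
\tag{4.1}
$$
Hence $\Phi$ is finite and $\Phi(\frac12)>0$. On $[0,\frac12]$ the function $\Phi(h)/(1-h)$ is an infimum of affine functions, so it is concave and upper semicontinuous. Thus $\Phi$ attains its maximum. The maximizer is unique because $\log\Phi$ is strictly concave on the interval where $\Phi>0$.

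Now let $\xi$ be a design, and assume that $\mathcal B$ or $\xi$ is symmetric. The reflection $x\mapsto-x$ shows that $\bar R$ is even, and that $T(\xi,\cdot)$ is even when $\xi$ is symmetric. In either case, with $h$ as in Theorem 3.1,
$$
V_M(\xi)=\inf_{b\in\mathcal B}\frac{\min\{T(\xi,b),T(\xi,-b)\}}{\bar R(b)}
\le\kappa\,\Phi(h)\le\kappa\,\Phi(h^*)=V_M(\xi_{m,\beta_M}).
$$
The first inequality is (3.3), since one of the numbers $\pm cb$ is nonpositive. The second also covers $h>\frac12$, because $(1-h)(h+b^2)$ decreases on $[\frac12,1]$ for every $b$. The last equality is Theorem 3.2. $\square$

**Remark 4.1.** One may also admit $b=\pm\infty$ in $\mathcal B$, reading the ratios as limits. The quantities $T(\xi,b)/b^2$ and $\bar R(b)/b^2$ are squared seminorms of $b^{-1}x^m+x^{m-1}$, so they converge as $|b|\to\infty$. The second limit is positive by (4.1). All relations in the proof pass to the limit, and part (2) remains valid.

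## 5. Two examples

### 5.1. Constant versus quadratic regression

Let $m=2$ and $a=1$. Then $T(\xi,b)$ is the variance of $x^2+bx$ under $\xi$. In the proof of Theorem 3.1 we have $p=\int x^2d\xi$, $C=x$ and $P=x^2-p$. The bound $\int P^2d\xi\le hp$ becomes the familiar fact that a variable with values in $[0,1]$ and mean $p$ has variance at most $p(1-p)$. Equality holds for the design with masses $p/2$, $h$, $p/2$ at $-1$, $0$, $1$, which for $h\le\frac12$ is $\xi_{2,1-2h}$. Inequality (3.4) extends this variance bound to every degree.

### 5.2. A parameter set that is not symmetric

The maximin statement of Dette, Melas and Shpilev (2013) is printed without the condition $\mathcal B=-\mathcal B$. Their proof, however, considers only symmetric designs, and their polynomial example has $\mathcal B=[-d,d]$. Without such a condition the statement fails.

Take $m=2$, $a=1$ and $\mathcal B=\{1\}$. Then $\Phi(h)$ is proportional to $1-h^2$, so $h^*=0$ and $\beta_M=1$. The design $\xi_{2,1}$ has equal masses at $\pm1$ and satisfies $T(\xi_{2,1},1)=1$. The design $\xi$ with equal masses at $-\frac12$ and $1$ is strictly better, because
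$$
T(\xi,1)=\Bigl(\frac{2+1/4}{2}\Bigr)^2=\frac{81}{64}>1 .
$$
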